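\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Dt{\partial_t}
\def\Hb{\mathcal H_b}
\def\divv{\operatorname{div}}
\def\rot{\operatorname{curl}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Damped Navier--Stokes equations in a layer]{Dissipativity of infinite energy solutions for the damped 3D Navier--Stokes equations in a layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B41, 35B45}
\keywords{Navier--Stokes equations, Ekman damping, uniformly local spaces, suitable weak solutions, attractors, thin domains}

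\begin{abstract}
We prove that the three-dimensional Navier--Stokes equations with Ekman damping in an infinite layer are dissipative in the uniformly local energy space. The data and the force may be arbitrarily large and need not decay. With two unbounded directions the weighted energy estimates are critical, and the known planar results rely on the maximum principle for the vorticity. We replace it by a nonlinear functional which measures the concentration of energy on many scales at once. As consequences, we obtain a global attractor for layers of any thickness and show that in a thin layer every suitable weak solution eventually becomes regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

This paper concerns the damped Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\Dt u+(u,\nabla)u+\alpha u+\nabla p=\Delta u+g,\\
\divv u=0,\quad u\big|_{t=0}=u_0
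\end{cases}
\end{equation}
in the three-dimensional layer $\Omega=\R^2\times\T_h$, where $\T_h=\R/h\mathbb Z$. By reflection, this includes the flow between two stress-free plates. The Ekman term $\alpha u$ is the usual model of large-scale friction in geophysical flows, see \cite{P}. Scaling reduces any positive viscosity and damping coefficient to one, so we take $\alpha=1$ unless the undamped case $\alpha=0$ is mentioned explicitly.

If the fluid is stirred everywhere, its energy is infinite, and the natural phase space is
\[
\Hb:=\{u\in[L^2_b(\Omega)]^3:\ \divv u=0\},\qquad
\|u\|_{L^2_b}:=\sup_{y\in\R^2}\|u\|_{L^2(B^1_y)},
\]
where $B^r_y:=\{y'\in\R^2:|y'-y|<r\}\times\T_h$. The first question of the long-time theory is whether the local energy stays bounded, or whether the flow can gather arbitrarily much energy at one place from its unbounded surroundings.

The difficulty depends on the number $d$ of unbounded directions. In the energy estimate with a weight of width $R$, the inertial term is bounded by the dissipation times $R^{-1}\|u\|_{L^2(B^R)}$, and for a non-decaying field this factor is of order $R^{d/2-1}$. For $d=1$ it is small when $R$ is large. This underlies the dissipative estimates of Zelik and Anthony--Zelik in strips \cite{Z07,AZ} and of Zelik in 3D cylinders \cite{Z08}. For $d=2$ the factor does not depend on $R$, and a single weight suffices only for small or decaying data.

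For planar flows this obstacle was overcome by Zelik \cite{Z13} in the viscous case and by Chepyzhov and Zelik \cite{CZ} for the damped Euler equations; see also Gallay \cite{G}. These authors assume that $\rot g$ is bounded, deduce from the maximum principle that the vorticity is bounded, and then gain a negative power of $R$ by interpolation. No such argument exists for three-dimensional flows. In $\R^3$, the local energy solutions of Lemari\'e-Rieusset \cite{L} have been constructed globally in time under various decay conditions on the mean energy or on the oscillation of the data, see \cite{BKT,FL,KT}. These conditions exclude a fluid stirred everywhere. We know of no earlier uniform in time bound for the local energy of general large 3D flows with two unbounded directions.

We show that the local energy inequality alone implies dissipativity in the critical case $d=2$. Throughout, $h_0\ge4$ is fixed and $0<h\le h_0$. We write $x=(y,z)\in\R^2\times\T_h$ and use the normalized measure $dx=h^{-1}dy\,dz$. Constants $C,c,C_i$ depend only on $h_0$. The force may depend on time, and we assume that
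\[
\divv g=0,\qquad G:=\operatorname*{ess\,sup}_t\|g(t)\|_{L^2_b}<\infty.
\]

\begin{theorem}\label{Th.main}
For every $u_0\in\Hb$, problem \eqref{NS} has a global suitable weak solution in the sense of Definition \ref{Def.sol}, and every such solution satisfies
\begin{align}
\|u(t)\|_{L^2_b}&\le Q(\|u_0\|_{L^2_b}+G),&&t\ge0,\label{bound}\\
\|u(t)\|_{L^2_b}&\le Q(G),&&t\ge C(1+\|u_0\|_{L^2_b}+G)^3,\label{absorb}
\end{align}
where $Q(s):=(2+s)^{C(1+s)}$. If $g$ is independent of $t$, the problem has a weak locally compact global attractor $\mathcal A\subset\Hb$ in the sense of Definition \ref{Def.attr}.
\end{theorem}

With $Q_1(s):=Q(2s)\exp(C(1+2s)^3)$, the two bounds give the usual dissipative estimate
\[
\|u(t)\|_{L^2_b}\le Q_1(\|u_0\|_{L^2_b})e^{-t}+Q_1(G).
\]
They apply in particular to horizontally periodic flows, with constants independent of the periods. For instance, they bound the local energy of 3D convection with linear drag independently of the aspect ratio, at every Rayleigh number (Corollary \ref{Cor.conv}).

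The constants are also uniform as $h\to0$. This leads to an infinite energy counterpart of the theorem of Raugel and Sell \cite{RS} on bounded thin domains.

\begin{theorem}\label{Th.thin}
For every $M>0$ there are $h_*,K>0$ such that the following holds if $h\le h_*$ and $\|g\|_{L^\infty}\le M$.
\begin{enumerate}
\item Every global suitable weak solution, whatever the size of $u_0\in\Hb$, satisfies $\|u(t)\|_{L^\infty}\le K$ for $t\ge C(1+\|u_0\|_{L^2_b}+M)^3$.
\item If $\|u_0\|_{L^\infty}\le M$, there is a global solution with $|u|\le K$. It is unique among bounded solutions.
\item If $g$ is independent of $t$, then $\mathcal A$ is compact and attracting in $C_{loc}(\Omega)$. If $g$ is also independent of $z$, so are all elements of $\mathcal A$.
\end{enumerate}
\end{theorem}

Here is the idea behind Theorem \ref{Th.main}. Let $\Lambda$ be the energy density which the force can sustain. A lump of unit size holding the energy of a disc of radius $\rho$ moves with speed about $\sqrt\Lambda\rho$. To gather the energy of a disc of radius $2\rho$ therefore takes a time of order $\Lambda^{-1/2}$, whatever $\rho$ is. During this time the damping removes a fraction of order $\Lambda^{-1/2}$ of that energy. So we may multiply the weight of the energy by $1+c\Lambda^{-1/2}$ at every doubling of $\rho$, and the weighted energy should still decay. Over many scales these factors make strong concentration impossible.

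Sections \ref{s1} and \ref{s2} contain the facts about weights, the pressure and the local energy inequality which we need. The multiscale functional is constructed in Section \ref{s3}, where \eqref{bound} and \eqref{absorb} are proved. The same argument gives a subexponential bound for the undamped equations (Corollary \ref{Cor.undamped}). Section \ref{s4} treats existence and regularity, and Section \ref{s5} the attractor. An approximation lemma is left to the Appendix.

Weights whose width depends on the size of the solution come from \cite{Z07,Z13,CZ}, and so does the idea of shrinking them as time goes on. The splitting of the pressure is that of \cite{L}, and the truncation of the energy at a threshold is in the spirit of De Giorgi. The new ingredient is the sum over scales, together with Lemma \ref{Lem.key}. We do not treat no-slip walls, where the wall stress enters the large-scale pressure, and we do not know whether the growth of $Q$ is optimal.

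\section{Preliminaries I: Weights and local inequalities}\label{s1}

Let $k(y):=c_0\exp(-\sqrt{1+|y|^2})$, where $\int_{\R^2}k=1$, and let $k_\rho(y):=\rho^{-2}k(y/\rho)$. Then
\begin{equation}\label{k}
|\nabla k_\rho|\le\rho^{-1}k_\rho,\qquad|\Delta k_\rho|\le2\rho^{-2}k_\rho,\qquad
k_\rho(y+y')\le e^{|y'|/\rho}k_\rho(y).
\end{equation}
The energy density of $u$ on the scale $\rho$ is
\[
E_\rho[u](y):=\int_\Omega k_\rho(y-y')|u(x')|^2\,dx'.
\]
Covering the plane by unit discs, we find $C_0\ge1$ such that, for $\rho\ge1$,
\begin{equation}\label{Eb}
E_\rho[u]\le C_0\|u\|_{L^2_b}^2,\qquad\|u\|^2_{L^2(B^\rho_y)}\le C_0\rho^2\|u\|^2_{L^2_b}.
\end{equation}

\begin{definition}
An \emph{$r$-weight} is a positive integrable function $W\in C^2(\R^2)$ with $|\nabla W|\le r^{-1}W$ and $|\Delta W|\le2r^{-2}W$.
\end{definition}

By \eqref{k}, any integrable positive superposition of translates of the kernels $k_\rho$ with $\rho\ge r$ is an $r$-weight.

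The embedding $H^1(\Omega)\subset L^6(\Omega)$ holds uniformly in $h\le h_0$, as the substitution $z=hz'$ shows. With a horizontal cut-off it gives $\|u\|_{L^6(B^{2r}_y)}\le C\|u\|_{H^1(B^{3r}_y)}$ for $r\ge1$. Hence
\begin{equation}\label{L4}
\|u\|^2_{L^4(B^{2r}_y)}\le C\|u\|^{1/2}_{L^2(B^{3r}_y)}\|u\|^{3/2}_{H^1(B^{3r}_y)},\qquad r\ge1.
\end{equation}
In the same way, the local norms in $L^\infty_tL^2_x\cap L^2_tH^1_x$ control the local norm in $L^{10/3}_{t,x}$, uniformly in $h$.

Differential inequalities are understood as follows. Let $Y$ be locally bounded and $\Phi$ locally integrable on $[0,T)$. We write $Y'\le\Phi$ if
\[
-\int_0^TY\zeta'\,dt\le Y(0)\zeta(0)+\int_0^T\Phi\zeta\,dt
\quad\text{for all }0\le\zeta\in C_0^\infty([0,T)).
\]

\begin{lemma}\label{Lem.ode}
Let $Y'\le\Phi$.
\begin{enumerate}
\item If $F\in C^1$ is nondecreasing, then $F(Y)'\le F'(Y)\Phi$.
\item If $Y$ is lower semicontinuous, then for all $0\le s<t<T$
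\[
Y(t)\le e^{s-t}\sup_{[s,t]}Y+\int_s^te^{\sigma-t}(\Phi+Y)(\sigma)\,d\sigma.
\]
For $s=0$, the supremum can be replaced by $Y(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=Y(0)$ and $\Phi=0$ for $t<0$. Then $Y'\le\Phi$ in distributions on $(-\infty,T)$. The mollified functions satisfy $F(Y_\varepsilon)'\le F'(Y_\varepsilon)\Phi_\varepsilon$. Since $Y_\varepsilon\to Y$ almost everywhere and locally boundedly, and $\Phi_\varepsilon\to\Phi$ in $L^1_{loc}$, we get (1). Next, $e^tY(t)-\int_0^te^\sigma(\Phi+Y)\,d\sigma$ agrees almost everywhere on $(0,T)$ with a nonincreasing function bounded above by $Y(0)$. This gives (2) for almost all $t$, and lower semicontinuity gives it for all $t$.
\end{proof}

\section{Preliminaries II: The pressure and the energy flux}\label{s2}

To define the pressure, we regard functions on $\Omega$ as $z$-periodic functions on $\R^3$ and follow \cite{L}. Let $\mathcal N(x):=(4\pi|x|)^{-1}$. Let $\chi$ be a smooth radial function, supported in the unit ball and equal to one near the origin, and let $\chi_r:=\chi(\cdot/r)$. For a matrix field $w$ set
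\[
\Pi_rw:=\sum_{i,j}\partial_i\partial_j(\chi_r\mathcal N)*w_{ij},\qquad
\Gamma_rw:=\sum_{i,j}\nabla\partial_i\partial_j\big((1-\chi_r)\mathcal N\big)*w_{ij}.
\]
The field
\[
\nabla P(w):=\nabla\Pi_rw+\Gamma_rw
\]
does not depend on $r>0$, because $(\chi_r-\chi_{r'})\mathcal N\in C_0^\infty(\R^3)$. It is curl free, and its divergence is $-\sum\partial_i\partial_jw_{ij}$.

\begin{lemma}\label{Lem.p}
For $1<m<\infty$, $\rho>0$ and $r\ge h$,
\begin{align}
\|\Pi_rw\|_{L^m(B^\rho_y)}&\le C(m)\|w\|_{L^m(B^{\rho+r}_y)},\label{near}\\
\|\Gamma_rw\|_{L^\infty}&\le Cr^{-3}\sup_y\|w\|_{L^1(B^r_y)}.\label{far}
\end{align}
\end{lemma}

\begin{proof}
We have $-\Delta(\chi\mathcal N)=\delta_0-\phi$ with $\phi\in C_0^\infty$. Thus $\Pi_r$ is a second order Riesz transform composed with $w\mapsto w-r^{-3}\phi(\cdot/r)*w$, and it is bounded on $L^m(\R^3)$ uniformly in $r$. Its kernel is supported in $|x|\le r$. We apply it to the restriction of $w$ to $\{|y'-y|<\rho+r,\ |z|<n+r\}$, divide the $m$-th powers of the norms by $2n$, and let $n\to\infty$. This gives \eqref{near}.

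For \eqref{far}, split $\R^3$ into cubes of side $r$, indexed by $n\in\mathbb Z^3$ starting from the point of evaluation. On the $n$-th cube the kernel of $\Gamma_r$ is at most $Cr^{-4}(1+|n|)^{-4}$. Since $r\ge h$, the Lebesgue integral of $|w|$ over a cube is at most $Cr\sup_y\|w\|_{L^1(B^r_y)}$. It remains to sum over $n$.
\end{proof}

We keep the near part as a pressure and regard the far part as a force:
\[
q_r:=\Pi_r(u\otimes u),\qquad f_r:=g-\Gamma_r(u\otimes u).
\]

\begin{definition}\label{Def.sol}
A \emph{suitable weak solution} of \eqref{NS} on $[0,T)$, $T\le\infty$, is a map $u:[0,T)\to\Hb$ with the following properties.
\begin{enumerate}
\item It is weakly continuous in $L^2_{loc}$, $u(0)=u_0$, and for every $T'<T$
\[
\sup_{t\le T'}\|u(t)\|_{L^2_b}+\sup_y\int_0^{T'}\|\nabla u\|^2_{L^2(B^1_y)}\,dt<\infty.
\]
\item It solves \eqref{NS} in distributions with $\nabla p=\nabla P(u\otimes u)$.
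\item For all $0\le\varphi\in C_0^\infty([0,T)\times\Omega)$,
\begin{multline}\label{LEI}
2\iint(|\nabla u|^2+\alpha|u|^2)\varphi\le\int|u_0|^2\varphi(0)\\
+\iint\Big(|u|^2(\Dt+\Delta)\varphi+(|u|^2+2q_r)\,u\cdot\nabla\varphi+2f_r\cdot u\,\varphi\Big).
\end{multline}
\end{enumerate}
On an open time interval the definition is the same, without the initial datum and with (1) required on compact subintervals.
\end{definition}

Inequality \eqref{LEI} is the local energy inequality of \cite{CKN}. Since $\divv u=0$, it does not depend on $r$.

For a weight $W$, let
\begin{multline*}
\mathcal R(W):=\int_\Omega\Big(-2W(|\nabla u|^2+|u|^2)+|u|^2\Delta W\\
+2Wf_r\cdot u+(|u|^2+2q_r)\,u\cdot\nabla W\Big)\,dx.
\end{multline*}
To treat $\alpha=1$ and $\alpha=0$ together, we put
\begin{equation}\label{v}
\lambda(t):=e^{(\alpha-1)t},\qquad v:=\lambda u.
\end{equation}
In the damped case, $v=u$. All densities in \eqref{LEI} are integrable over $(0,T')\times B^1_y$ uniformly in $y$. We may therefore take $\varphi=\lambda^2\zeta(t)k_\rho(\cdot-y)$, after inserting and removing a cut-off. This gives
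\begin{equation}\label{Eineq}
\frac d{dt}E_\rho[v](y)\le\lambda^2\,\mathcal R(k_\rho(\cdot-y)),\qquad y\in\R^2,\ \rho\ge1.
\end{equation}
The right-hand side is bounded in $L^1(0,T')$ uniformly in $y$.

The next estimate holds at each fixed time, so the weight in it may depend on $u(t)$.

\begin{lemma}\label{Lem.flux}
Let $r\ge h_0$ and let $W$ be an $r$-weight such that $\int W|\nabla u|^2<\infty$ and
\begin{equation}\label{eta}
\|u\|_{L^2(B^r_y)}|\nabla W(y)|\le\eta W(y)\quad\text{for all }y\in\R^2.
\end{equation}
Then
\begin{equation}\label{flux}
\mathcal R(W)\le\int_\Omega W\Big(-|\nabla u|^2+\big(C_1\eta^4-\tfrac54\big)|u|^2+4|f_r|^2\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
The sets $B^{r/2}_a$, $a\in\frac r2\mathbb Z^2$, cover $\Omega$. The sets $B^{3r}_a$ have bounded overlap, and $W$ is comparable to $W(a)$ on each of them. If $|y-a|<r/2$, then $B^{r/2}_a\subset B^r_y$, so \eqref{eta} gives
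\[
\|u\cdot\nabla W\|_{L^2(B^{r/2}_a)}\le C\eta W(a).
\]
By \eqref{near} with $m=2$, \eqref{L4} and Young's inequality,
\begin{align*}
\int_\Omega\big|(|u|^2+2q_r)\,u\cdot\nabla W\big|
&\le C\eta\sum_aW(a)\|u\|^{1/2}_{L^2(B^{3r}_a)}\|u\|^{3/2}_{H^1(B^{3r}_a)}\\
&\le\tfrac14\int_\Omega W(|\nabla u|^2+|u|^2)+C_1\eta^4\int_\Omega W|u|^2.
\end{align*}
Finally, $|\Delta W|\le W/4$ and $2f_r\cdot u\le|u|^2/4+4|f_r|^2$.
\end{proof}

By \eqref{Eb}, condition \eqref{eta} always holds with $\eta=C\|u\|_{L^2_b}$. In particular, taking $\rho=r=h_0$ in \eqref{Eineq} and using \eqref{far}, we see that
\begin{equation}\label{grad}
\sup_y\int_I\|\nabla u\|^2_{L^2(B^1_y)}\,dt\le C\Big(1+G+\sup_I\|u\|_{L^2_b}\Big)^6
\end{equation}
on every time interval $I$ of length at most one. To obtain decay from \eqref{flux}, we need weights for which $\eta$ is small although $u$ is large.

\section{Dissipative estimates for the local energy}\label{s3}

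Let $\Lambda\ge1$, $0<\gamma\le1/2$ and an integer $N\ge1$ be given. We introduce the scales
\[
r:=8^N,\qquad R:=16^N,\qquad\rho_j:=2^jr\quad(0\le j\le N),
\]
so that $\rho_N=R$ and $r^3\ge R^2$. The quantity which we want to keep small is
\[
X_N(v):=R^{-2}\sup_y\|v\|^2_{L^2(B^r_y)}.
\]

Define the convex function $F\in C^1([0,\infty))$ by
\[
F(0)=0,\qquad F'(s)=\min\{1,(s/\Lambda-1)_+\}.
\]
It vanishes on $[0,\Lambda]$, its derivative equals one on $[2\Lambda,\infty)$, and
\begin{equation}\label{F}
s-2\Lambda\le F(s)\le F'(s)(s-\Lambda).
\end{equation}
Put $F_0(s):=s$ and $a_0:=1$. For $j\ge1$ put $F_j:=F$ and $a_j:=\gamma(1+\gamma)^{j-1}$. Then $a_0+\dots+a_j=(1+\gamma)^j$.

For $v\in L^2_b$ and $y_0\in\R^2$ we write $E_j:=E_{\rho_j}[v]$ and $\theta:=k_{8R}(\cdot-y_0)$. Our functional is
\begin{equation}\label{Z}
Z_{y_0}(v):=\sum_{j=0}^Na_j\int_{\R^2}\theta\,F_j(E_j)\,dy.
\end{equation}
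Its derivative with respect to $|v|^2$ is the $r$-weight
\begin{equation}\label{W}
W:=\sum_{j=0}^Na_jW_j,\qquad W_j:=k_{\rho_j}*\big(\theta F_j'(E_j)\big).
\end{equation}

\begin{lemma}\label{Lem.key}
For every $v\in L^2_b$ and all $y,y_0\in\R^2$,
\begin{equation}\label{key}
\|v\|_{L^2(B^r_y)}|\nabla W(y)|\le\Big(\sqrt{X_N(v)}+C_2\gamma\sqrt\Lambda\Big)W(y).
\end{equation}
Moreover,
\begin{equation}\label{coercive}
\sup_{y_0}Z_{y_0}(v)\ge c\Lambda^{-1/2}(1+\gamma)^N\min\{X_N(v),X_N(v)^{3/2}\}.
\end{equation}
The constants $C_2$ and $c$ are absolute.
\end{lemma}

\begin{proof}
Fix $y$ and let $\mu:=\|v\|^2_{L^2(B^r_y)}$. We may assume that $\mu>0$. Set
\[
s_j:=\rho_j^{-1}\sqrt{\mu/\Lambda},\qquad\text{so that}\quad s_{j+1}=s_j/2.
\]
We will see that only the scales with $s_j\approx1$ contribute appreciably to the left-hand side of \eqref{key}.

Since $r\le\rho_j\le R$, \eqref{k} gives, for all $\xi\in\R^2$,
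\begin{gather}
e^{-|\xi|/8}\theta(y)\le\theta(y-\rho_j\xi)\le e^{|\xi|/8}\theta(y),\label{theta}\\
E_j(y-\rho_j\xi)\ge e^{-1}\rho_j^{-2}k(\xi)\mu=e^{-1}\Lambda s_j^2k(\xi).\label{halo}
\end{gather}
By \eqref{theta}, $c\theta\le k_{\rho_j}*\theta\le C\theta$. Since $0\le F_j'\le1$, this yields a first bound,
\begin{equation}\label{first}
\sqrt\mu\,|\nabla W_j(y)|\le\sqrt\mu\,\rho_j^{-1}W_j(y)\le C\sqrt\Lambda\,s_j\,\theta(y).
\end{equation}

For large $s_j$ we use instead the decomposition
\[
W_j=k_{\rho_j}*\theta-V_j,\qquad V_j:=k_{\rho_j}*\big(\theta(1-F_j'(E_j))\big)\ge0.
\]
Note that $V_0=0$. If $F'(E_j)<1$ at the point $y-\rho_j\xi$, then $E_j<2\Lambda$ there, and \eqref{halo} forces $k(\xi)\le6s_j^{-2}$. On this set of $\xi$ we have $k\,e^{|\xi|/8}\le Ck^{7/8}\le Cs_j^{-3/2}k^{1/8}$. Therefore
\begin{equation}\label{V}
V_j(y)\le\theta(y)\int_{\{k\le6s_j^{-2}\}}k(\xi)e^{|\xi|/8}\,d\xi\le Cs_j^{-3/2}\theta(y).
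\end{equation}
Differentiating $\theta$ in $k_{\rho_j}*\theta$ and the kernel in $V_j$, we get
\[
|\nabla W_j|\le(8R)^{-1}(W_j+V_j)+\rho_j^{-1}V_j\le R^{-1}W_j+2\rho_j^{-1}V_j.
\]
We multiply this by $\sqrt\mu$ and use \eqref{V}, or we use \eqref{first}, whichever is better. Summing over $j$ gives
\begin{equation}\label{sum}
\sqrt\mu\,|\nabla W(y)|\le\frac{\sqrt\mu}R\,W(y)
+C\sqrt\Lambda\,\theta(y)\sum_{j=1}^Na_j\min\{s_j,s_j^{-1/2}\}.
\end{equation}

By \eqref{V} and \eqref{halo}, there is an absolute constant $s_*\ge1$ such that $s_j\ge s_*$ implies
\begin{equation}\label{hot}
W_j(y)\ge\tfrac12(k_{\rho_j}*\theta)(y),\qquad E_j(y')\ge4\Lambda\ \text{ for }|y'-y|\le\rho_j.
\end{equation}
Let $J$ be the largest $j\in\{1,\dots,N\}$ with $s_j\ge s_*$, and let $J=0$ if there is none. The terms $j\le J$ of \eqref{W} give
\begin{equation}\label{Wlow}
W(y)\ge c(1+\gamma)^J\theta(y).
\end{equation}
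For $1\le j\le J$ we have $a_j\le\gamma(1+\gamma)^J$ and $s_j\ge2^{J-j}$. For $j=J+1+i$ with $i\ge0$ we have $a_j\le\gamma(1+\gamma)^J(3/2)^i$ and $s_j<2^{-i}s_*$. Hence the sum in \eqref{sum} is at most
\[
\gamma(1+\gamma)^J\sum_{i\ge0}\big(2^{-i/2}+s_*(3/4)^i\big)\le C\gamma(1+\gamma)^J.
\]
Together with \eqref{Wlow} and $\mu\le R^2X_N(v)$, this proves \eqref{key}.

For \eqref{coercive}, take $y_0=y$ and put $X:=\mu/R^2$. Let $j\le J$. On the disc $|y'-y|\le\rho_j$ we have $\theta\ge cR^{-2}$ and, by \eqref{F}, \eqref{hot} and \eqref{halo},
\[
F_j(E_j)\ge E_j/2\ge c\mu\rho_j^{-2}.
\]
Thus $Z_y(v)\ge c(1+\gamma)^JX$. This is enough if $J=N$. If $J<N$, then $s_{J+1}=2^{N-J-1}\sqrt{X/\Lambda}<s_*$, and so
\[
(1+\gamma)^{J-N}\ge2^{J-N}\ge c\sqrt{X/\Lambda}.
\]
Taking the supremum over $y$ completes the proof.
\end{proof}

We now fix the constants. Choose $\delta,c_*\in(0,1/2]$ so small that
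\begin{equation}\label{delta}
C_1\big(3\sqrt\delta+3C_2c_*\big)^4\le\tfrac14
\end{equation}
and that $9\delta$ times the constant in \eqref{far} is at most one. For $s\ge0$ put
\[
\Lambda(s):=4C_0(s+2)^2,\qquad\gamma(s):=c_*\Lambda(s)^{-1/2}.
\]
Let $N(s)$ be the least integer $N$ with $8^N\ge h_0$ and $(1+\gamma(s))^N\ge C_3\Lambda(s)^{3/2}$. By \eqref{coercive}, we can choose $C_3$ so that, for $\Lambda=\Lambda(s)$, $\gamma=\gamma(s)$ and all $N\ge N(s)$,
\begin{equation}\label{improve}
\sup_{y_0}Z_{y_0}(v)\le2\Lambda\quad\Longrightarrow\quad X_N(v)\le\delta/256.
\end{equation}
The function $N(s)$ is nondecreasing, and
\begin{equation}\label{N}
N(s)\le C(1+s)\log(2+s).
\end{equation}
We fix the constant in the definition of $Q$ so that $3\cdot16^{N(s)}\le Q(s)$.

\begin{lemma}\label{Lem.diff}
Let $u$ be a suitable weak solution on $[0,T)$, where either $\alpha=1$, or $\alpha=0$ and $T\le1$. Let $v$ be given by \eqref{v}, and let $s\ge G$, $\Lambda=\Lambda(s)$, $\gamma=\gamma(s)$ and $N\ge N(s)$. Then
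\[
\frac d{dt}Z_{y_0}(v)+Z_{y_0}(v)\le\Psi_{y_0}(t),
\]
where $\Psi_{y_0}$ is locally integrable and has the following properties:
\begin{enumerate}
\item $\Psi_{y_0}(t)\le\Lambda$ for almost all $t$ such that $X_N(v(t))\le\delta$;
\item for each $T'<T$, $\Psi_{y_0}$ is essentially bounded above on $[0,T']$, uniformly in $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lem.ode}(1) to \eqref{Eineq} for each $y$ and $j$, multiply by $a_j\theta(y)$, integrate in $y$ and sum. Since $\mathcal R$ is linear in the weight, Fubini's theorem gives
\[
\frac d{dt}Z_{y_0}(v)\le\lambda^2\mathcal R(W),
\]
where $W$ is the weight \eqref{W} built from $v(t)$. Set $\Psi_{y_0}:=\lambda^2\mathcal R(W)+Z_{y_0}(v)$. Property (2) follows from Lemma \ref{Lem.flux} with $\eta=C\|u\|_{L^2_b}$, together with \eqref{Eb} and \eqref{far}.

Suppose now that $X_N(v(t))\le\delta$. We have $1/3\le\lambda\le1$, so \eqref{key} shows that \eqref{eta} holds with $\eta=3\sqrt\delta+3C_2c_*$. By \eqref{far},
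\[
|\Gamma_r(u\otimes u)|\le9C\delta R^2r^{-3}\le1.
\]
Thus $\|f_r\|_{L^2_b}\le G+2$ and $4E_{\rho_j}[f_r]\le\Lambda$. Now \eqref{flux}, \eqref{delta} and \eqref{F} yield
\begin{align*}
\lambda^2\mathcal R(W)&\le-\int_\Omega W\big(|v|^2-4|f_r|^2\big)\,dx\\
&\le-\sum_{j=0}^Na_j\int_{\R^2}\theta\,F_j'(E_j)(E_j-\Lambda)\,dy\le-Z_{y_0}(v)+\Lambda.
\end{align*}
The constant $\Lambda$ comes only from the term $j=0$. In particular, it does not grow with $N$.
\end{proof}

The function $t\mapsto Z_{y_0}(v(t))$ is lower semicontinuous, by the weak continuity of $u$ and Fatou's lemma. So Lemma \ref{Lem.ode}(2) applies to it.

\begin{theorem}\label{Th.dis}
Let $\alpha=1$. Every suitable weak solution satisfies \eqref{bound} and \eqref{absorb} on its interval of definition. Every suitable weak solution defined for all $t\in\R$ and bounded in $\Hb$ satisfies $\|u(t)\|_{L^2_b}\le Q(G)$.
\end{theorem}

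\begin{proof}
\emph{Step 1: the global bound.} This step is valid in both cases of Lemma \ref{Lem.diff}. Let $s:=\|u_0\|_{L^2_b}+G$, and use the parameters $\Lambda(s)$, $\gamma(s)$ and $N=N(s)$. At $t=0$ all $E_j$ are at most $\Lambda$, by \eqref{Eb}. Hence the terms $j\ge1$ in \eqref{Z} vanish, and $Z_{y_0}(u_0)\le\Lambda$.

Let $t_*\in[0,T]$ be the largest time such that $\sup_{y_0}Z_{y_0}(v(t))\le2\Lambda$ for all $t<t_*$. By \eqref{improve}, $X_N(v(t))\le\delta$ for $t<t_*$. Suppose that $t_*<T$, and fix $T'\in(t_*,T)$. Lemmas \ref{Lem.diff} and \ref{Lem.ode} give
\[
Z_{y_0}(v(t))\le\Lambda+C_*(t-t_*),\qquad t_*\le t\le T',
\]
where $C_*$ depends on the solution but not on $y_0$. This contradicts the maximality of $t_*$. Hence
\begin{equation}\label{step1}
X_{N(s)}(v(t))\le\delta\quad\text{for all }t\in[0,T).
\end{equation}
In particular $\|u(t)\|_{L^2_b}\le3\cdot16^{N(s)}\le Q(s)$, which is \eqref{bound}.

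\emph{Step 2: reduction of the scales.} Now let $\alpha=1$, and use the parameters $\Lambda=\Lambda(G)$ and $\gamma=\gamma(G)$, which do not depend on $u_0$. Suppose that $N>N(G)$ and $X_N(u(t))\le\delta$ for all $t\ge t_N$. For these $t$, \eqref{Eb} gives
\[
Z_{y_0}(u(t))\le C_0(1+\gamma)^N\|u(t)\|^2_{L^2_b}\le C_0\,512^N.
\]
By Lemmas \ref{Lem.diff} and \ref{Lem.ode},
\[
Z_{y_0}(u(t))\le C_0\,512^Ne^{t_N-t}+\Lambda\le2\Lambda
\quad\text{for }t\ge t_{N-1}:=t_N+CN.
\]
Then \eqref{improve} shows that
\[
X_{N-1}(u(t))\le256\,X_N(u(t))\le\delta\quad\text{for }t\ge t_{N-1}.
\]
Starting from \eqref{step1} and iterating, we obtain $X_{N(G)}(u(t))\le\delta$ for $t\ge CN(s)^2$. In view of \eqref{N}, this proves \eqref{absorb}.

Finally, let $u$ be defined and bounded in $\Hb$ for all $t\in\R$. By \eqref{Eb}, $X_N(u(t))\le C_04^{-N}\|u(t)\|^2_{L^2_b}\le\delta$ for some $N$ and all $t$. Step 2 can therefore be started at an arbitrarily early time, and the last assertion follows.
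\end{proof}

\begin{corollary}\label{Cor.undamped}
Let $\alpha=0$ and $g=0$. Every suitable weak solution satisfies
\[
\|u(t)\|_{L^2_b}\le Q\big(C\sqrt{1+t}\,\|u_0\|_{L^2_b}\big).
\]
Thus the local energy is at most $\exp(O(\sqrt t\log t))$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Let $L:=\sqrt{1+t}$. The field $Lu(L^2\,\cdot,L\,\cdot)$ is a suitable weak solution in the layer of thickness $h/L$. Its $L^2_b$-norm equals $\sup_y\|u\|_{L^2(B^L_y)}$, which is initially at most $CL\|u_0\|_{L^2_b}$. Apply Step 1 to it at the time $t/L^2<1$.
\end{proof}

Next, consider Boussinesq convection with linear drag between stress-free plates $z=0$ and $z=h/2$. The velocity solves \eqref{NS} with $g$ replaced by $\vartheta\mathbf e_3$. For bounded initial and boundary temperatures, the maximum principle gives $|\vartheta|\le M$. We extend $u_3$ and $\vartheta$ oddly, and $u_1,u_2,p$ evenly, to $\Omega$.

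\begin{corollary}\label{Cor.conv}
Suppose that $u$, $p$ and $\vartheta$ are horizontally periodic, $|\vartheta|\le M$, and the extended velocity is a weak solution in the energy class satisfying the local energy inequality. Then \eqref{bound} and \eqref{absorb} hold with $G=CM$, independently of the horizontal periods.
\end{corollary}

\begin{proof}
Since $\vartheta$ has zero vertical mean, $w:=\big(\int_0^z\vartheta\,dz'\big)\mathbf e_3\otimes\mathbf e_3$ is bounded and periodic, and $\divv w=\vartheta\mathbf e_3$. The field $\nabla p-\nabla P(u\otimes u-w)$ is harmonic, periodic and of mean zero, so it vanishes. Thus $u$ is a suitable weak solution with the divergence free force $g=\vartheta\mathbf e_3+\nabla P(w)$. Since $\partial_i\Pi_rw=\Pi_r(\vartheta\,\mathbf e_i\otimes\mathbf e_3)$, Lemma \ref{Lem.p} with $r=h_0$ gives $\|g\|_{L^2_b}\le CM$.
\end{proof}

\section{Existence, regularity and uniqueness}\label{s4}

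Given the a priori estimate, existence follows by the usual compactness argument.

\begin{lemma}\label{Lem.comp}
Let $u_n$ be suitable weak solutions on a time interval $I$, uniformly bounded in $\Hb$. Suppose that their forces $g_n$ are uniformly bounded in $\Hb$ and coincide with $g$ on each compact subset of $\Omega$ for large $n$. If $I=[0,T)$, suppose also that $u_n(0)\to u_0$ in $L^2_{loc}$. Then a subsequence converges to a suitable weak solution with force $g$. The convergence is strong in $L^3_{loc}(I\times\Omega)$, and weak in $L^2_{loc}(\Omega)$ locally uniformly in time.
\end{lemma}

\begin{proof}
By \eqref{grad}, the sequence is locally bounded in $L^2_tH^1_x$ and in $L^{10/3}_{t,x}$. By the equation and Lemma \ref{Lem.p}, $\Dt u_n$ is locally bounded in $L^{3/2}_tW^{-1,3/2}_x$. The Aubin--Lions and Arzel\`a--Ascoli theorems give the stated convergence. Fix $r=h_0$. The near pressures converge in $L^{3/2}_{loc}$ by \eqref{near}. So do the terms $\Gamma_r(u_n\otimes u_n)$, since the tails of the sum in the proof of \eqref{far} are uniformly small. We can now pass to the limit in the equation and in \eqref{LEI}, using lower semicontinuity for the gradient term.
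\end{proof}

\begin{proposition}\label{Prop.ex}
For every $u_0\in\Hb$ there is a global suitable weak solution.
\end{proposition}

\begin{proof}
Replace $u_0$ and $g$ by the compactly supported fields $T_nu_0$ and $T_ng$ of Lemma \ref{Lem.app}. For these finite energy data, Leray's mollification of the transport velocity yields a global weak solution which satisfies the local energy inequality up to $t=0$. This is the classical construction, see \cite{L}; neither the damping nor the periodicity affects it. The pressure of this solution is $(-\Delta)^{-1}\divv\divv(u\otimes u)$. Its gradient equals $\nabla P(u\otimes u)$, as one sees by letting $r\to\infty$ at the times when $u\otimes u\in L^1\cap L^2$. So these solutions satisfy Definition \ref{Def.sol}. By Theorem \ref{Th.dis} they are bounded in $\Hb$ uniformly in $n$ and $t$, and Lemma \ref{Lem.comp} applies.
\end{proof}

We turn to thin layers, and take $h\le1$ and $r=h_0=4$. Let
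\[
D_\rho:=(t_0-\rho^2,t_0)\times\{x\in\R^3:|x-x_0|<\rho\}.
\]
We use the following consequence of \cite[Proposition 1]{CKN}. There are absolute constants $\varepsilon,C>0$ with this property: if $(u,p)$ is a suitable weak solution of the undamped equations in $D_1$ with a divergence free force $f$, and $\int_{D_1}(|u|^3+|p|^{3/2}+|f|^3)\le\varepsilon$, then $|u|\le C$ almost everywhere in $D_{1/2}$. Taking $f=g-u$ and rescaling, we obtain an absolute $\varepsilon_0>0$ such that, for solutions of \eqref{NS} and $\rho\le1$,
\begin{equation}\label{ckn}
\rho^{-2}\int_{D_\rho}\big(|u|^3+|p|^{3/2}+|g|^3\big)\le\varepsilon_0
\quad\Longrightarrow\quad|u|\le C/\rho\ \text{ in }D_{\rho/2}.
\end{equation}
The integrals over $D_\rho$ are taken with the ordinary Lebesgue measure.

\begin{lemma}\label{Lem.reg}
For $B\ge1$ and $0<\tau\le1$ there are $h_*,K>0$ with the following property. Let $h\le h_*$, and let $u$ be a suitable weak solution on an interval containing $I=[t_0-\tau,t_0]$. Suppose that
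\[
\sup_I\|u\|_{L^2_b}+\sup_y\|\nabla u\|_{L^2(I\times B^1_y)}+\|g\|_{L^\infty}\le B.
\]
Then $\|u(t_0)\|_{L^\infty}\le K$.
\end{lemma}

\begin{proof}
Fix $x_0=(y_0,z_0)$. Write $u=\bar u+u'$, where $\bar u$ is the vertical mean. On $I\times B^5_{y_0}$, the planar Ladyzhenskaya inequality gives $\|\bar u\|_{L^4}\le CB$. On the same set, $\|u'\|_{L^2}\le CBh$ by the Poincar\'e inequality in $z$, and $\|u'\|_{L^{10/3}}\le CB$. Hence $\|u'\|_{L^3}\le CBh^{1/6}$.

In the unit ball about $x_0$ we can take $p=q_r+\pi$, where $\nabla\pi=\Gamma_r(u\otimes u)$ and $|\pi|\le CB^2$. There, the integrand in \eqref{ckn} is at most $C(U_1+U_2)$, with
\begin{align*}
U_1&:=B^3+|\bar u|^3+|\Pi_r(\bar u\otimes\bar u)|^{3/2},\\
U_2&:=|u'|^3+|\Pi_r(u'\otimes u+\bar u\otimes u')|^{3/2}.
\end{align*}
By \eqref{near}, these functions satisfy on $I\times B^1_{y_0}$
\[
\|U_1\|_{L^{4/3}}\le CB^3,\qquad\|U_2\|_{L^1}\le CB^3h^{1/4}.
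\]

Let $\widetilde D_\rho:=(t_0-\rho^2,t_0)\times B^\rho_{y_0}$, with the normalized measure. For $h\le\rho\le\sqrt\tau$, periodicity shows that the left-hand quantity in \eqref{ckn} is at most
\begin{equation}\label{small}
C\rho^{-1}\int_{\widetilde D_\rho}U_1+C\rho^{-1}B^3h^{1/4}.
\end{equation}
Put $\sigma_n:=2^{-n}\sqrt\tau$, and let $b_n$ be the norm of $U_1$ in $L^{4/3}(\widetilde D_{\sigma_n}\setminus\widetilde D_{\sigma_{n+1}})$. The measure of $\widetilde D_\rho$ is a constant times $\rho^4$, so H\"older's inequality gives
\[
\sigma_n^{-1}\int_{\widetilde D_{\sigma_n}}U_1\le C\sum_{l\ge n}2^{n-l}b_l.
\]
By Young's inequality, this sequence has norm at most $CB^3$ in $\ell^{4/3}$. For any $n_0\ge1$, one of its terms with $n\le n_0$ is therefore at most $CB^3n_0^{-3/4}$.

We choose first $n_0$ large and then $h_*\le\sigma_{n_0}$ small, both depending only on $B$ and $\tau$. Then \eqref{small} is at most $\varepsilon_0$ for some $\rho=\sigma_n\ge\sigma_{n_0}$. By \eqref{ckn}, $|u|\le C/\sigma_{n_0}=:K$ in $D_{\sigma_{n_0}/2}$. Since $x_0$ is arbitrary and $u$ is weakly continuous, the lemma follows.
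\end{proof}

We also need the standard theory of bounded solutions, see \cite{GIM,L}. Write $\mathbb P\divv w:=\divv w+\nabla P(w)$. Then
\begin{equation}\label{oseen}
\|e^{t\Delta}\mathbb P\divv w\|_{L^\infty}\le Ct^{-1/2}\|w\|_{L^\infty}.
\end{equation}
By uniqueness for the heat equation, a bounded solution with $\nabla p=\nabla P(u\otimes u)$ satisfies
\begin{equation}\label{mild}
u(t)=e^{(t-s)(\Delta-1)}u(s)+\int_s^te^{(t-\sigma)(\Delta-1)}\big(g-\mathbb P\divv(u\otimes u)\big)(\sigma)\,d\sigma.
\end{equation}
Let $\|u_0\|_{L^\infty},\|g\|_{L^\infty}\le M$. By \eqref{oseen} and the contraction principle, \eqref{mild} has a unique bounded solution on $[0,2\tau]$ for some $\tau=\tau(M)\le1$, and $|u|\le2M+1$ there. The solution continues as long as it stays bounded. It is suitable, because it solves a heat equation with right-hand side uniformly locally in $L^2_tH^{-1}_x$, and so obeys the local energy equality.

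\begin{proof}[Proof of Theorem \ref{Th.thin}, parts (1) and (2)]
After the time in \eqref{absorb}, estimates \eqref{absorb} and \eqref{grad} verify the hypothesis of Lemma \ref{Lem.reg} on every unit time interval, with $B$ depending only on $M$. This proves (1).

For (2), let $[0,T)$ be the maximal interval of the bounded solution. Estimates \eqref{bound} and \eqref{grad} hold on it. So Lemma \ref{Lem.reg}, with $\tau=\tau(M)$, bounds $\|u(t)\|_{L^\infty}$ on $[\tau,T)$ by a constant depending only on $M$. Hence $T=\infty$.
\end{proof}

\section{The global attractor}\label{s5}

In this section $g$ is independent of time. Weak solutions are not known to be unique, so we describe the attractor through complete trajectories, as in the theory of Chepyzhov and Vishik \cite{CV}. The weak topology of $L^2_{loc}(\Omega)$ is metrizable on bounded subsets of $\Hb$.

\begin{definition}\label{Def.attr}
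A set $\mathcal A\subset\Hb$ is a \emph{weak locally compact global attractor} of \eqref{NS} if:
\begin{enumerate}
\item it is bounded in $\Hb$ and weakly compact in $L^2_{loc}$;
\item through each of its points passes a suitable weak solution which is defined for all $t\in\R$ and stays in $\mathcal A$;
\item for every bounded set $\mathcal B\subset\Hb$ and every weak neighbourhood $\mathcal O$ of $\mathcal A$ there is $T$ such that $u(t)\in\mathcal O$ for all $t\ge T$ and all global suitable weak solutions with $u_0\in\mathcal B$.
\end{enumerate}
\end{definition}

Let $\mathcal K$ be the set of suitable weak solutions defined on $\R$ and bounded in $\Hb$. The next statement completes the proof of Theorem \ref{Th.main}.

\begin{theorem}
The set $\mathcal A:=\mathcal K\big|_{t=0}$ is a weak locally compact global attractor. It lies in the ball of radius $Q(G)$ of $\Hb$.
\end{theorem}

\begin{proof}
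The bound is the last assertion of Theorem \ref{Th.dis}. Compactness then follows from Lemma \ref{Lem.comp}. Property (2) holds because $\mathcal K$ is invariant under time shifts.

Let $u_n$ be solutions starting in a bounded set, and let $t_n\to\infty$. By \eqref{bound}, Lemma \ref{Lem.comp} and a diagonal argument, a subsequence of $u_n(t_n+\cdot)$ converges to an element of $\mathcal K$. In particular, $u_n(t_n)$ converges weakly to a point of $\mathcal A$ along this subsequence. This shows that $\mathcal A$ is not empty and proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.thin}, part (3)]
By part (1), the elements of $\mathcal K$ are bounded by $K$, and so are the solutions starting in a bounded set, after a common time. Formulas \eqref{mild} and \eqref{oseen} and the smoothing of the heat semigroup then bound them in $C^{1/2}(\Omega)$ one unit of time later. On bounded subsets of $C^{1/2}$, weak convergence in $L^2_{loc}$ implies convergence in $C_{loc}$. This proves the first assertion.

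Now let $g$ be independent of $z$, and let $u\in\mathcal K$. As before, a prime denotes the deviation from the vertical mean. Letting $s\to-\infty$ in \eqref{mild}, we get
\[
u'(t)=-\int_0^\infty e^{\sigma(\Delta-1)}\mathbb P\divv(u\otimes u)'(t-\sigma)\,d\sigma.
\]
On bounded functions with zero vertical mean, $e^{\sigma\Delta/2}$ has norm at most $Ce^{-c\sigma/h^2}$. Also $\|(u\otimes u)'\|_{L^\infty}\le CK\|u'\|_{L^\infty}$. Hence, by \eqref{oseen}, the number $m:=\sup_t\|u'(t)\|_{L^\infty}$ satisfies
\[
m\le CKm\int_0^\infty\sigma^{-1/2}e^{-c\sigma/h^2}\,d\sigma\le CKh\,m.
\]
Since $K$ does not depend on $h$, we may decrease $h_*$ so that this forces $m=0$.
\end{proof}

\begin{remark}
In the last case the horizontal velocity on the attractor solves the planar damped Navier--Stokes system of \cite{Z13}. That system therefore governs the long-time behaviour of all infinite energy flows in a thin layer, however large their three-dimensional part is initially.
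\end{remark}

\section{Appendix. Cutting off divergence free fields}\label{sA}

\begin{lemma}\label{Lem.app}
There are linear operators $T_n:\Hb\to\Hb$, $n\ge1$, with uniformly bounded norms, such that $T_nu=u$ on $B^n_0$ and $T_nu=0$ outside $B^{2n}_0$.
\end{lemma}

\begin{proof}
Write the horizontal part of $u$ as $\bar U+U'$, where $\bar U$ is its vertical mean. Then $\divv_y\bar U=0$, so $\bar U=\nabla_y^\perp\psi$ for some $\psi\in H^1_{loc}(\R^2)$ with zero mean on the unit disc. The Poincar\'e inequality along a chain of discs gives
\[
\|\psi\|_{L^2(B^1_y)}\le C(1+|y|)\|u\|_{L^2_b}.
\]
Let $\kappa_n(y)$ be a smooth cut-off, equal to one for $|y|\le n$ and to zero for $|y|\ge2n$, with $|\nabla\kappa_n|\le C/n$. Set
\[
T_nu:=\Big(\nabla_y^\perp(\kappa_n\psi)+\kappa_nU',\ \ \kappa_nu_3-\nabla_y\kappa_n\cdot\int_0^zU'\,dz'\Big).
\]
This field is periodic in $z$, because $U'$ has zero vertical mean. It is divergence free, because $\divv_yU'+\partial_zu_3=0$. The bound on $\psi$ gives $\|T_nu\|_{L^2_b}\le C\|u\|_{L^2_b}$, and the remaining properties are clear.
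\end{proof}

\end{document}
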